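\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rn}{\mathbb{R}^d}
\newcommand{\NZ}{\mathbb{R}^d_*}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\Di}{\mathscr{D}(\Rn)}
\newcommand{\Dip}{\mathscr{D}'(\Rn)}
\newcommand{\DHp}{\mathscr{D}_H'(\Rn)}
\newcommand{\OH}{\mathscr{O}_H'(\Rn)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hadamard operators and moments]{Hadamard operators on $\cD'(\Rn)$:\\ a proof by moments}
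\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vogt characterized the continuous linear operators on $\Dip$ for which every monomial is an eigenvector: they are the multiplicative convolutions with distributions $T\in\OH$ supported away from the coordinate hyperplanes. We give a short elementary proof of this theorem and of the formula for the eigenvalues. The transposed operator is applied to a single piecewise polynomial function. A comparison of moments then gives an explicit representation $T=P(\theta)t$, which displays both the support of $T$ and its decay.
\end{abstract}

\maketitle

This note is concerned with the class $\cM(\Rn)$ of Hadamard operators on $\Dip$. A continuous linear operator $L$ on $\Dip$ belongs to this class if there are numbers $m_\alpha$ with $L(x^\alpha)=m_\alpha x^\alpha$ for all $\alpha\in\N_0^d$. For the corresponding operators on real analytic functions see \cite{DL,DLV}, and for those on smooth functions see \cite{Vhad}. Our purpose is a simple proof of the following result of Vogt \cite{V} (Theorems \ref{nec} and \ref{suff} below). We write $xy=(x_1y_1,\dots,x_dy_d)$, $\be=(1,\dots,1)$, $\NZ=(\R\setminus\{0\})^d$ and $\sigma(x)=\operatorname{sign}(x_1\cdots x_d)$. The space $\OH$ is recalled in Definition \ref{defOH}.

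\begin{maintheorem}
An operator $L$ belongs to $\cM(\Rn)$ if and only if $L(S)=S\star T$ for all $S\in\Dip$, where $T\in\OH$ and $\supp T$ is at positive distance from the coordinate hyperplanes. In this case $T=L(\delta_\be)$ and
$$m_\alpha=T_x\Big(\frac{\sigma(x)}{x^{\alpha+\be}}\Big),\qquad \alpha\in\N_0^d.$$
\end{maintheorem}

The convolution is given by $(S\star T)\vp=S_y(T_x\vp(xy))$. The inner function is at first defined only for $y\in\NZ$, and it is part of the assertion that it extends to a test function.

The main difficulty is to show that $T\in\OH$. In \cite{V} this is approached through additive regularizations of $T$, an equicontinuity theorem for them, an inductive rearrangement of derivatives and a weak$^*$ limit (see also Example \ref{ex}). The support of $T$ is treated separately. The later papers \cite{VO,VS} quote the theorem. The closest argument we know is the proof of its analogue for temperate distributions in \cite{VS}. There the transposed operator is shown to preserve flatness on the coordinate hyperplanes, by means of the Fourier transform, tensor products and the structure of distributions carried by these hyperplanes. Each quadrant is then mapped onto $\Rn$ by logarithms, and a structure theorem is proved by Schwartz's parametrix method \cite[Chap.~VI, \S 8]{LS}.

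We need only two steps. Flatness follows because an odd test function has a compactly supported primitive (Lemma \ref{flat}). We then apply the transposed operator to one function whose moments are the reciprocals $1/P(\alpha)$ of the values of a polynomial. After the substitution $x\mapsto 1/x$ this gives a function $t$, and a comparison of moments shows that $T=P(\theta)t$ on all of $\Rn$. So the support needs no argument of its own, and no structure theorem, closed graph theorem or compactness argument enters.

Several ingredients come from earlier work. The description of Hadamard operators by moments is in \cite[\S 2]{VO}. Lemma \ref{flat} is a counterpart of \cite[Proposition 4.2]{VS}. Behind its proof is the classical fact that homogeneity and parity determine $\delta^{(p)}$ up to a factor (cf.\ \cite[\S 3.2]{H}). Our function $E$ appears, up to a constant, in the proof of \cite[Theorem 2.8]{V}, and the idea of applying an operator to a sufficiently smooth fundamental solution is that of Schwartz. Lemma \ref{int} and Section \ref{s3} follow \cite[Proposition 2.5 and Theorem 4.2]{V} in substance. No result of \cite{V,VO,VS} is assumed.

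We put $\theta_j=x_j\partial_j$ and denote by $\theta_j^*=-\theta_j-1$ its transpose. Both commute with the dilations $\vp\mapsto\vp(a\,\cdot)$, $a\in\NZ$. Further,
$$B_r=\{x:\max_j|x_j|\le r\},\qquad W_\eps=\{x:\min_j|x_j|\ge\eps\},$$
$\|f\|_k=\max_{|\gamma|\le k}\sup|\partial^\gamma f|$, and $\cD(A)$ is the space of test functions with support in $A$.

\section{Basic properties}

For a continuous function $f$ with compact support let
$$\mu_\alpha(f)=\int x^\alpha f(x)\,dx,\qquad\alpha\in\N_0^d.$$
By the Weierstrass approximation theorem these moments determine $f$. On $\NZ$ we set
$$h_\alpha(x)=\frac{\sigma(x)}{x^{\alpha+\be}}=\frac{1}{|x_1\cdots x_d|\,x^\alpha}.$$
For $\vp\in\Di$, $a\in\NZ$ and a polynomial $P$, substitution and integration by parts give
\begin{equation}\label{rules}
\mu_\alpha(\vp(a\,\cdot))=h_\alpha(a)\,\mu_\alpha(\vp),\qquad
\mu_\alpha(P(\theta^*)\vp)=P(\alpha)\,\mu_\alpha(\vp).
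\end{equation}

As $\Di$ is reflexive, the continuous linear operators $L$ on $\Dip$ are exactly the transposes of the continuous linear operators $M$ on $\Di$, so that $(LS)\vp=S(M\vp)$. We write $M=L^*$. The equation $L(x^\alpha)=m_\alpha x^\alpha$ then says that
\begin{equation}\label{mom}
\mu_\alpha(M\vp)=m_\alpha\,\mu_\alpha(\vp)\quad\text{for all }\vp\in\Di.
\end{equation}

\begin{lemma}\label{comm}
If $L\in\cM(\Rn)$, then $M=L^*$ commutes with all dilations and with all $\theta_j$.
\end{lemma}

\begin{proof}
By \eqref{rules} and \eqref{mom}, each of these operators multiplies each moment by a constant, and moments determine a test function.
\end{proof}

The simplest maps with property \eqref{mom} are integral operators.

\begin{lemma}\label{int}
Let $t\in L_1(\Rn)$ vanish outside $W_\eps$, where $\eps>0$, and let $\vp\in\cD(B_r)$. Then
$$(M_t\vp)(y):=\int t(x)\vp(xy)\,dx,\qquad y\in\Rn,$$
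is a continuous function with support in $B_{r/\eps}$, and
$$\mu_\alpha(M_t\vp)=\Big(\int t\,h_\alpha\,dx\Big)\,\mu_\alpha(\vp).$$
\end{lemma}

\begin{proof}
Continuity follows by dominated convergence. If $t(x)\vp(xy)\ne0$, then $|x_j|\ge\eps$ and $|x_jy_j|\le r$ for all $j$, so $y\in B_{r/\eps}$. Hence $y^\alpha t(x)\vp(xy)$ is integrable on $\Rn\times\Rn$. Integrate first in $y$ and use \eqref{rules}.
\end{proof}

\section{The representing distribution}

We recall the class introduced in \cite{V}.

\begin{definition}\label{defOH}
$\OH$ consists of the distributions which, for each $k\in\N$, can be written as a finite sum $\sum_\beta\theta^\beta t_\beta$ with $(1+|x|^2)^{k/2}t_\beta\in L_\infty(\Rn)$.
\end{definition}

Throughout this section $L\in\cM(\Rn)$ has eigenvalues $m_\alpha$, and $M=L^*$. The decay required in Definition \ref{defOH} will come from the following lemma.

\begin{lemma}\label{flat}
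If $\vp\in\cD(\NZ)$, then $\partial_j^pM\vp=0$ on $\{x_j=0\}$ for all $j$ and all $p\in\N_0$.
\end{lemma}

\begin{proof}
Let $f^-$ denote the function obtained from $f$ by changing the sign of $x_j$. The function $x_j^{-p-1}(\vp+(-1)^p\vp^-)$ is a test function and is odd in $x_j$. Its integrals over the lines in direction $x_j$ vanish, so it equals $\partial_jg$ for some $g\in\Di$. With $\psi=x_j^pg$ we have
$$\vp+(-1)^p\vp^-=x_j^{p+1}\partial_jg=(\theta_j-p)\psi.$$
The map $f\mapsto f^-$ is a dilation, so Lemma \ref{comm} gives
$$M\vp+(-1)^p(M\vp)^-=(\theta_j-p)M\psi.$$
Apply $\partial_j^p$ and put $x_j=0$. The left side becomes $2\,\partial_j^pM\vp$. The right side becomes $0$, because $\partial_j^p(\theta_j-p)=x_j\partial_j^{p+1}$.
\end{proof}

We can now prove necessity in the Main Theorem, with an explicit Euler operator. For $n\in\N$ let
$$P_n(z)=\prod_{j=1}^d(z_j+n+1)(z_j+n+2)\cdots(z_j+2n+1).$$

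\begin{theorem}\label{nec}
Let $T=L(\delta_\be)$. Then $L(S)=S\star T$ for all $S\in\Dip$. There is $\eps>0$ such that for every $k>d$ we have $T=P_n(\theta)t$, with some $n\in\N$ and a function $t$ which vanishes outside $W_\eps$ and for which $(1+|x|^2)^{k/2}t$ is bounded. In particular, $T\in\OH$ and $\supp T\subset W_\eps$.
\end{theorem}

\begin{proof}
We have $T\vp=(M\vp)(\be)$. By Lemma \ref{comm} it follows that $T_x\vp(xy)=(M\vp)(y)$ for $y\in\NZ$, which is the first assertion.

There is $R>0$ with $M\cD(B_1)\subset\cD(B_R)$. Otherwise we could choose $\vp_i\in\cD(B_1)$ with $\supp M\vp_i\not\subset B_i$ and, after multiplying by constants, with $\|\vp_i\|_i\le 1/i$. Then $\vp_i$ would tend to $0$ in $\Di$ and $M\vp_i$ would not. We put $\eps=1/R$.

Fix $k>d$. By continuity there are $n\in\N$ and $C>0$ with
\begin{equation}\label{cont}
\|M\vp\|_k\le C\|\vp\|_{n-1},\qquad\vp\in\cD(B_1).
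\end{equation}
Define
$$E(x)=\prod_{j=1}^d\frac{x_j^n(1-x_j)^n}{n!}\quad\text{on }[0,1]^d,\qquad E=0\text{ elsewhere}.$$
Then $E\in C^{n-1}(\Rn)$, and Euler's beta integral gives
$$\mu_\alpha(E)=\prod_{j=1}^d\frac{(\alpha_j+n)!}{(\alpha_j+2n+1)!}=\frac1{P_n(\alpha)}.$$

Contracting $E$ slightly towards the centre of the cube and mollifying, we obtain $E_i\in\cD((0,1)^d)$ with $\|E_i-E\|_{n-1}\to0$. By \eqref{cont} the functions $ME_i$ converge in $\|\cdot\|_k$ to some $F\in C^k(\Rn)$ with support in $B_R$. Passing to the limit in \eqref{mom}, we get
$$\mu_\alpha(F)=\frac{m_\alpha}{P_n(\alpha)}.$$
Passing to the limit in Lemma \ref{flat}, we get $\partial_j^pF=0$ on $\{y_j=0\}$ for $p\le k$. By Taylor's formula, $|F(y)|\le\|F\|_k\,|y_j|^k$ for every $j$.

Now set
$$t(x)=\frac{F(1/x_1,\dots,1/x_d)}{|x_1\cdots x_d|}\quad\text{on }\NZ,\qquad t=0\text{ elsewhere}.$$
This function vanishes outside $W_\eps$, and on $W_\eps$ it satisfies
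$$|t(x)|\le R^d\,\|F\|_k\,(\max_j|x_j|)^{-k}.$$
So $(1+|x|^2)^{k/2}t$ is bounded, and $t\in L_1(\Rn)$ since $k>d$. The substitution $y_j=1/x_j$ yields
$$\int t\,h_\alpha\,dx=\int y^\alpha F(y)\,dy=\frac{m_\alpha}{P_n(\alpha)}.$$

Let $\vp\in\Di$. By Lemma \ref{int} and \eqref{rules}, $M_t(P_n(\theta^*)\vp)$ is a continuous function with compact support whose moments are $m_\alpha\mu_\alpha(\vp)$. By \eqref{mom} it is equal to $M\vp$. Evaluating at $\be$ we obtain
$$T\vp=\int t(x)\,(P_n(\theta^*)\vp)(x)\,dx,$$
that is, $T=P_n(\theta)t$.
\end{proof}

\section{Eigenvalues}\label{s3}

For the converse let $T\in\OH$ and $\supp T\subset W_{3\eps}$, where $\eps>0$. We first observe that for each $k$ there is a finite representation
\begin{equation}\label{rep}
T=\sum_\beta\theta^\beta t_\beta,\qquad(1+|x|^2)^{k/2}t_\beta\in L_\infty(\Rn),\qquad t_\beta=0\text{ outside }W_\eps.
\end{equation}
Indeed, let $\chi(x)=\prod_j\chi_0(x_j)$, where $\chi_0$ is smooth, vanishes on $[-\eps,\eps]$ and equals $1$ outside $[-2\eps,2\eps]$. Then $T=\chi T$, and every $\theta^\gamma\chi$ is bounded and vanishes outside $W_\eps$. Multiply a representation from Definition \ref{defOH} by $\chi$. Repeated use of $g\,\theta_ju=\theta_j(gu)-(\theta_jg)u$ brings it into the form \eqref{rep}.

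Since $h_\alpha$ is bounded on $W_\eps$ and $\theta_j^*h_\alpha=\alpha_jh_\alpha$ on $\NZ$, any representation \eqref{rep} with $k>d$ allows us to apply $T$ to $h_\alpha$:
\begin{equation}\label{pair}
T(h_\alpha)=\sum_\beta\int t_\beta\,(\theta^*)^\beta h_\alpha\,dx=\sum_\beta\alpha^\beta\int t_\beta\,h_\alpha\,dx.
\end{equation}
This is the meaning of the formula in the Main Theorem (cf.\ \cite[\S 5]{VS}). The next theorem shows in particular that the value does not depend on the representation.

\begin{theorem}\label{suff}
Let $T$ be as above. For every $\vp\in\Di$ the function $y\mapsto T_x\vp(xy)$ on $\NZ$ extends to a function $M_T\vp\in\Di$. The map $S\mapsto S\star T$ belongs to $\cM(\Rn)$ and has the eigenvalues $m_\alpha=T(h_\alpha)$.
\end{theorem}

\begin{proof}
Let $p\in\N_0$ and take \eqref{rep} with $k>p+d$. Since $\theta^*$ commutes with dilations, for $\vp\in\cD(B_r)$ and $y\in\NZ$ we have
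\begin{equation}\label{MT}
T_x\vp(xy)=\sum_\beta M_{t_\beta}\big((\theta^*)^\beta\vp\big)(y).
\end{equation}
By Lemma \ref{int} the right side is continuous on $\Rn$ with support in $B_{r/\eps}$. We call it $M_T\vp$. As $\NZ$ is dense, it depends neither on $p$ nor on the representation. For $|\gamma|\le p$ the functions $x^\gamma t_\beta$ are integrable, so we may differentiate $p$ times under the integral sign. Hence $M_T\vp\in C^p(\Rn)$ and
$$\|M_T\vp\|_p\le C_p\sum_\beta\|(\theta^*)^\beta\vp\|_p.$$
As $p$ is arbitrary, $M_T$ maps $\cD(B_r)$ continuously into $\cD(B_{r/\eps})$ for every $r$. It is therefore continuous on $\Di$, and $S\mapsto S\star T$ is its transpose. Finally \eqref{MT}, Lemma \ref{int}, \eqref{rules} and \eqref{pair} give
$$\mu_\alpha(M_T\vp)=\sum_\beta\Big(\int t_\beta\,h_\alpha\,dx\Big)\,\alpha^\beta\mu_\alpha(\vp)=T(h_\alpha)\,\mu_\alpha(\vp),$$
which is \eqref{mom} with $m_\alpha=T(h_\alpha)$.
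\end{proof}

Since $\delta_\be\star T=T$, Theorems \ref{nec} and \ref{suff} prove the Main Theorem.

\section{The space $\DHp$}

This section is not needed for the Main Theorem. It recovers the related result \cite[Theorem 2.10]{V} and explains the role of Lemma \ref{flat}. As in \cite{V}, we write $T\in\DHp$ if $T$ is a distribution such that, for each $\vp\in\Di$, the function $y\mapsto T_x\vp(xy)$ on $\NZ$ has an extension $M_T\vp\in\Di$.

\begin{corollary}
A distribution $T$ belongs to $\DHp$ if and only if $T\in\OH$ and $\supp T\subset W_\eps$ for some $\eps>0$.
\end{corollary}

\begin{proof}
One implication is contained in Theorem \ref{suff}. Let $T\in\DHp$. The functionals $\vp\mapsto(M_T\vp)(y)$, $y\in\NZ$, are continuous. So $M_T$ has closed graph, and it is continuous by the closed graph theorem for (LF)-spaces. It commutes with the $\theta_j$ and with the coordinate reflections, as one sees on $\NZ$. The same is then true of its transpose $L$. Since $L(\delta_\be)=T$, by Theorem \ref{nec} it suffices to show that $L\in\cM(\Rn)$ (cf.\ \cite[Lemma 1.1]{VS}).

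The distribution $U=L(x^\alpha)$ satisfies $(\theta_j-\alpha_j)U=0$ and has parity $(-1)^{\alpha_j}$ in $x_j$. Hence $V=\partial_j^{\alpha_j+1}U$ is odd in $x_j$, and $x_jV=\partial_j^{\alpha_j}(\theta_j-\alpha_j)U=0$. Thus $V$ annihilates the test functions which are even in $x_j$, and also the odd ones, which are divisible by $x_j$. So $\partial_j^{\alpha_j+1}U=0$ for all $j$, and $U$ is a polynomial. The equations $\theta_jU=\alpha_jU$ now show that $U$ is a multiple of $x^\alpha$.
\end{proof}

Lemma \ref{flat} uses the smoothness of $M\vp$ across the coordinate hyperplanes. Bounds for the derivatives on $\NZ$ cannot take its place.

\begin{example}\label{ex}
Let $d=1$, and let $T$ be the function equal to $1/x$ for $|x|\ge1$ and to $0$ otherwise. For $\vp\in\cD(\R)$ the function $g(u)=(\vp(u)-\vp(-u))/u$ is an even test function, and
$$T_x\vp(xy)=\sigma(y)\int_0^\infty g(u)\,du-\int_0^yg(u)\,du,\qquad y\ne0.$$
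This vanishes for large $|y|$, and each of its derivatives is bounded on $\R\setminus\{0\}$. In general, however, it has a jump at $0$. By Theorem \ref{suff}, $T\notin\mathscr{O}_H'(\R)$.
\end{example}

\noindent\textsc{Remark.} In the arXiv version of \cite{V}, the proof of Theorem 2.8 derives the decay of $T$ from such bounds alone. The formula for $F^{(2\alpha+2)}$ used there omits the boundary terms at $x=1/y$. Lemma \ref{flat} supplies the missing information, and the characterization stated in \cite{V} is unaffected.

\end{document}
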